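\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rs}{\mathbb R^N_*}
\newcommand{\LL}{\mathbb L}
\newcommand{\A}{\mathcal A}
\newcommand{\Sol}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf e}

\begin{document}

\title[Elliptic equations with critical gradient terms and absorption]{Classification and symmetry of positive solutions for quasilinear and fully nonlinear equations with critical gradient terms and absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the positive solutions of
\[
\LL[u]=a(x)|x|^\theta u^q\quad\text{in }\R^N\setminus\{0\},
\]
where $\LL$ is a scale invariant operator of $p$-Laplace type or of fully nonlinear uniformly elliptic type, with general lower order terms of critical size in $u$ and $\nabla u$. We assume no rotational symmetry, convexity or variational structure. The answer is encoded in one continuous function $f$, attached to $\LL$ by a cell problem on the sphere. If $\beta$ is the scaling exponent of the equation, solutions exist exactly when $f(\beta)>0$. The solution set is then a product of two factors, governed by the roots of $f$ nearest to $\beta$. Each factor is a point or an arc, apart from one exceptional situation at the root zero, which we show can occur. Near an isolated singularity, every positive solution is either asymptotic to the scale invariant solution or regularly varying with an exponent that is a root of $f$. Any finite number of exponents can coexist. Finally, without scale invariance and for general absorption terms, we prove that positive solutions inherit every connected group of rotations of the equation. The radial symmetry and the two-parameter families found by Chen, C\^irstea and Miladinovic for a particular operator are special cases.
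\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Serrin \cite{Se} described the isolated singularities of positive solutions of $\operatorname{div}\mathbf A(x,u,\nabla u)=B(x,u,\nabla u)$ when $B$ is subordinate to the principal part. What happens when it is not is the subject of a long program of V\'eron, see \cite{Ve2}. The lower order term can escape Serrin's hypotheses by growing faster in $u$, as an absorption $u^q$ does. It can also carry coefficients of critical size at the singular point, as a Hardy potential does.

Complete answers have been obtained one operator at a time: for the Laplacian \cite{BV,Ve1}, the $p$-Laplacian \cite{FV} and the Laplacian with a Hardy potential \cite{GV,Ci,WD,CF1}. Recently Chen, C\^irstea and Miladinovic \cite{CCM} treated
\begin{equation}\label{ccm}
\Delta u-(N-2+2\rho)\frac{x\cdot\nabla u}{|x|^2}+\lambda\frac{u^\tau|\nabla u|^{1-\tau}}{|x|^{1+\tau}}=|x|^\theta u^q,\qquad 0\le\tau<1<q.
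\end{equation}
They proved that all positive solutions in the punctured space are radial. In one range of the parameters they found a two-parameter family of solutions, which does not exist for $\tau=1$. They single out as a key question how gradient terms affect the classification of singularities, and they leave the extension to quasilinear operators open.

We answer this question for general scale invariant operators, quasilinear or fully nonlinear. Throughout, $N\ge2$, $\Rs=\R^N\setminus\{0\}$, and $m>0$ and $\Lambda\ge1$ are constants. We consider
\begin{equation}\label{op}
\LL[u]=\A[u]+\frac{u^m}{|x|^{m+1}}\,H\Big(x,\frac{|x|\nabla u}{u}\Big).
\end{equation}
The function $H$ is continuous on $\Rs\times\R^N$ and satisfies $|H(x,\xi)|\le\Lambda(1+|\xi|^m)$. On each compact subset of $\{\xi\ne0\}$ it is Lipschitz in $\xi$, uniformly in $x$. The principal part is of one of two types.

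\smallskip
$\bullet$ {\bf Case $[D]$:} $\A[u]=\operatorname{div}\mathbf A(x,\nabla u)$. Here $\mathbf A$ is continuous, positively homogeneous of degree $m$ in $\xi$ and of class $C^1$ for $\xi\neq0$, with
\[
D_\xi\mathbf A(x,\xi)\zeta\cdot\zeta\ge\Lambda^{-1}|\xi|^{m-1}|\zeta|^2,\qquad |\xi||D_\xi\mathbf A|+|x||D_x\mathbf A|\le\Lambda|\xi|^m .
\]
The model is the $p$-Laplacian, with $m=p-1$ and any $p>1$.

\smallskip
$\bullet$ {\bf Case $[F]$:} $m=1$ and $\A[u]=F(x,u,\nabla u,D^2u)$. Here $F(x,z,\xi,X)$ is locally Lipschitz and positively homogeneous of degree one in $(z,\xi,X)$, and almost everywhere
\begin{gather*}
\Lambda^{-1}I\le D_XF\le\Lambda I,\qquad |x||D_\xi F|+|x|^2|D_zF|\le\Lambda,\\
|x||D_xF|\le\Lambda\big(|X|+|x|^{-1}|\xi|+|x|^{-2}|z|\big).
\end{gather*}
The models are the Pucci and Isaacs operators.

\smallskip
{\bf Notation and definitions.} A positive $C^1$ function $u$ on an open subset of $\Rs$ is \emph{admissible} if $\LL[u]$ is a continuous function. This is meant in the sense of distributions in Case $[D]$ and in the viscosity sense in Case $[F]$. Solutions, sub-solutions and super-solutions are understood to be admissible, and in particular positive. We set
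\[
Q[u]=|x|^{m+1}u^{-m}\,\LL[u],\qquad\text{so that } Q[cu]=Q[u]\text{ for all }c>0 .
\]
We write $u\sim v$ if $u/v\to1$, and $u\asymp v$ if $u/v$ stays between two positive constants. A positive function $\ell(r)$ is \emph{slowly varying} if $r\ell'(r)/\ell(r)\to0$. We fix a unit vector $\e$.

We call $\LL$ \emph{scale invariant} if $H$ and $\mathbf A$ are homogeneous of degree zero in $x$ and, in Case $[F]$, if $F(x,z,\sigma\xi,\sigma^2X)=\sigma^2F(\sigma x,z,\xi,X)$ for $\sigma>0$. Then $Q$ commutes with dilations. For such operators we study
\begin{equation}\label{eq}
\LL[u]=a(x)|x|^\theta u^q,\qquad q>m,\quad\theta\in\R,
\end{equation}
where $a$ is positive, continuous and homogeneous of degree zero. Equivalently,
\[
Q[u]=a(x)\big(|x|^\beta u\big)^\kappa,\qquad\text{where }\ \kappa=q-m,\quad\beta=\frac{\theta+m+1}{q-m}.
\]
The equation is preserved by $T_\sigma[u](x)=\sigma^\beta u(\sigma x)$. All our results on \eqref{eq} are expressed through the following \emph{characteristic function} of $\LL$.

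\begin{proposition}\label{cell}
Let $\LL$ be scale invariant. For each $\eta\in\R$ there is exactly one number $f(\eta)$ such that
\begin{equation}\label{celleq}
Q[h]=f(\eta)\quad\text{in }\Rs
\end{equation}
has a solution $h=h_\eta$ that is homogeneous of degree $-\eta$, with $h_\eta(\e)=1$. The function $f$ is continuous and tends to $+\infty$ as $|\eta|\to\infty$. The solution $h_\eta$ is unique if $\eta\ne0$. It is also unique for $\eta=0$ in each of the following situations:
\begin{itemize}
\item[(a)] $\LL$ is invariant under rotations;
\item[(b)] $m=1$ and $H$ is Lipschitz in $\xi$ also near $\xi=0$;
\item[(c)] $\LL[1]=0$, and $(H(x,\xi)-H(x,0))/|\xi|^m$ is bounded below, or bounded above, for $0<|\xi|\le1$.
\end{itemize}
\end{proposition}

We call a root $\eta$ of $f$ \emph{regular} if $h_\eta$ is unique. Thus only the root $0$ can fail to be regular. We call $\eta$ \emph{simple} if $|f(s)|\ge c_0|s-\eta|$ for some $c_0>0$ and all $s$ near $\eta$. For a rotation invariant operator, $h_\eta=|x|^{-\eta}$ and $f$ is explicit.

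\subsection{Main results}

Let $\Sol$ be the set of solutions of \eqref{eq} in $\Rs$. When $f(\beta)>0$, we denote by
\[
(\varpi_-,\varpi_+),\qquad -\infty\le\varpi_-<\beta<\varpi_+\le+\infty,
\]
the connected component of $\{f>0\}$ that contains $\beta$.

\begin{theorem}[Global existence and classification]\label{global}
The set $\Sol$ is non-empty if and only if $f(\beta)>0$. In that case it contains exactly one function $U$ that is homogeneous of degree $-\beta$, and $u\le U$ for all $u\in\Sol$. Put
\[
\Sol_0=\{u\in\Sol:\ u\sim U\text{ at infinity}\},\qquad \Sol_\infty=\{u\in\Sol:\ u\sim U\text{ at zero}\}.
\]
\begin{itemize}
\item[(i)] For each $(\Phi,\Psi)\in\Sol_0\times\Sol_\infty$ there is exactly one $u\in\Sol$ with $u\sim\Phi$ at zero and $u\sim\Psi$ at infinity. This defines a bijection from $\Sol_0\times\Sol_\infty$ onto $\Sol$.
\item[(ii)] We have $\Sol_0=\{U\}$ if and only if $\varpi_-=-\infty$. If $\varpi_-$ is finite and regular, then $\Sol_0=\{U\}\cup\{\Phi_b\}_{b>0}$, where
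\[
\Phi_b(x)\sim b\,\ell_-(|x|)\,h_{\varpi_-}(x)\quad\text{as }|x|\to0
\]
for a slowly varying function $\ell_-$ independent of $b$.
\item[(iii)] We have $\Sol_\infty=\{U\}$ if and only if $\varpi_+=+\infty$. If $\varpi_+$ is finite and regular, then $\Sol_\infty=\{U\}\cup\{\Psi_c\}_{c>0}$, where
\[
\Psi_c(x)\sim c\,\ell_+(|x|)\,h_{\varpi_+}(x)\quad\text{as }|x|\to\infty
\]
for a slowly varying function $\ell_+$ independent of $c$.
\item[(iv)] If the finite ones among $\varpi_\pm$ are regular, then every $u\in\Sol$ is invariant under every orthogonal map that preserves the equation.
\end{itemize}
\end{theorem}

In particular, $\Sol$ is a single point if and only if $f>0$ on $\R$. In the regular case the number of free parameters equals the number of finite endpoints of $(\varpi_-,\varpi_+)$. No gradient term can then produce more than the two parameters seen in \cite{CCM}. Locally, the other roots of $f$ matter as well.

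\begin{theorem}[Local classification]\label{local}
Let $u$ be a solution of \eqref{eq} in a punctured neighbourhood of zero. Exactly one of the following holds as $|x|\to0$.
\begin{itemize}
\item[$(S)$] We have $f(\beta)>0$ and $u\sim U$.
\item[$(W)$] We have $|x|^\beta u\to0$ and $x\cdot\nabla u/u\to-\eta$, where $\eta\le\beta$ is a root of $f$, called the \emph{exponent} of $u$. If $\eta$ is regular, then $u(x)\sim\ell(|x|)h_\eta(x)$ with $\ell$ slowly varying.
\end{itemize}
The quotient of any two such solutions has a limit in $[0,\infty]$ at zero, except possibly when both have exponent $0$ and this root is not regular.
\end{theorem}

\begin{theorem}[Rates at simple roots]\label{rates}
Let $\eta\ne0$ be a simple root of $f$.
\begin{itemize}
\item[(a)] If $\eta<\beta$, then every solution of \eqref{eq} with exponent $\eta$ at zero satisfies $u\sim b\,h_\eta$ for some $b>0$. If $f$ is positive on at least one side of $\eta$, then every $b>0$ occurs for a solution in a small punctured ball.
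\item[(b)] If $\eta=\beta$, then every solution with exponent $\eta$ satisfies $u\asymp h_\beta\,\big|\log|x|\big|^{-1/(q-m)}$ near zero.
\end{itemize}
\end{theorem}

\begin{rem}\label{inf}
Theorems \ref{local} and \ref{rates} also hold at infinity, with the inequalities between $\eta$ and $\beta$ reversed. The proofs are the same, since our hypotheses do not distinguish the two ends of $\Rs$. Hence one can take $\ell_\pm\equiv1$ in Theorem \ref{global} whenever $\varpi_\pm$ is simple and non-zero.
\end{rem}

Symmetry requires neither scale invariance nor a power nonlinearity.

\begin{theorem}[Symmetry]\label{sym}
Let $\LL$ be any operator of the form \eqref{op}. Let $g$ be positive and continuous on $\Rs\times(0,\infty)$, with $g(x,z)/z^m$ non-decreasing in $z$. Assume that, for some $c>0$ and $q>m$,
\begin{equation}\label{gcond}
g(y,sz)\ge c\,s^qg(x,z)\qquad\text{whenever } s\ge1,\ z>0\text{ and }|y-x|\le|x|/2 .
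\end{equation}
Let $G$ be a closed connected subgroup of $O(N)$ that preserves $\LL$ and $g$. Then every solution of $\LL[u]=g(x,u)$ in $\Rs$ is $G$-invariant. Every solution in a punctured neighbourhood of zero satisfies $u(Rx)/u(x)\to1$ as $|x|\to0$, uniformly in $R\in G$.
\end{theorem}

For $G=SO(N)$, all global solutions are therefore radial and all isolated singularities are isotropic. The theorem covers any finite sum of terms $b(|x|)k(u)$ in which $k(u)/u^q$ is non-decreasing and $b(r')\asymp b(r)$ for $r\le r'\le 2r$.

The last result shows that neither the regularity of the root nor the connectedness of $G$ can be dropped. It suffices to add an angular Hardy potential to \eqref{ccm}.

\begin{theorem}[Sharpness]\label{example}
For each integer $k\ge2$ there is a continuous $(2\pi/k)$-periodic function $V$ of the polar angle $\vartheta$ such that
\begin{equation}\label{exeq}
\Delta u-\frac{x\cdot\nabla u}{|x|^2}+\frac{u^{1/2}|\nabla u|^{1/2}}{|x|^{3/2}}+\frac{V(\vartheta)}{|x|^2}\,u=u^3\quad\text{in }\R^2\setminus\{0\}
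\end{equation}
has the following property. For every $(b_1,\dots,b_k)$ close to $(1,\dots,1)$ there is a solution that tends to $b_j$ as $x\to0$ along the ray $\vartheta=2\pi j/k$, for $j=1,\dots,k$.
\end{theorem}

\subsection{Applications of our results}

For \eqref{ccm} we have $f(\eta)=\eta(\eta+2\rho)+\lambda|\eta|^{1-\tau}$. Since $f(0)=0$, at least one of $\varpi_\pm$ is finite, which explains why $U$ is never the only solution. Both are finite exactly in the ranges where \cite{CCM} finds two parameters. Theorem \ref{global} thus gives the existence criterion, the radial symmetry and the structure of the solution set in \cite[Theorem 1.1 and Corollary 1.3]{CCM} without separating cases. By Proposition \ref{cell}(c), all roots remain regular if $\rho$ and $\lambda$ are continuous functions of $x/|x|$ and $\lambda$ does not change sign. The same holds if $\Delta$ is replaced by an Isaacs operator $F(D^2u)$.

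For the quasilinear equation
\[
\Delta_pu+\mu|\nabla u|^{p-2}\frac{x\cdot\nabla u}{|x|^2}+\sum_{i=1}^n\lambda_i\frac{u^{\tau_i}|\nabla u|^{p-1-\tau_i}}{|x|^{1+\tau_i}}=|x|^\theta u^q,\qquad 0\le\tau_i\le p-1<q,
\]
with arbitrary real $\mu,\lambda_i,\theta$, all global solutions are radial. They are listed by Theorem \ref{global} with
\[
f(\eta)=|\eta|^{p-2}\eta\big((p-1)\eta+p-N-\mu\big)+\sum_{i=1}^n\lambda_i|\eta|^{p-1-\tau_i}.
\]

Finally, $\LL[u]=\Delta u+|x|^{-2}u\,H(-x\cdot\nabla u/u)$ has $f(\eta)=\eta(\eta+2-N)+H(\eta)$. So every smooth function of the form $\eta^2+O(1+|\eta|)$ is a characteristic function. By Theorem \ref{rates}, a single equation can have any finite number of different singular rates, in place of the classical alternative between weak and strong singularities.

\subsection{Comparison with previous works}

The works \cite{BV,Ve1,FV,GV,Ci,WD,CF1,CCM} concern explicit rotation invariant operators. For fully nonlinear equations with absorption, removability results go back to Labutin \cite{La} and Felmer and Quaas \cite{FQ}. Radial solutions in the presence of a singular potential are studied by Demengel \cite{De}. Without absorption, Armstrong, Sirakov and Smart \cite{ASS} classified the isolated singularities of $F(D^2u)=0$ with no symmetry assumption. Limits of quotients of positive solutions were obtained by Pinchover \cite{Pi} for Fuchsian equations with linear principal part. Fraas and Pinchover \cite{FP} obtained such limits, together with isotropy, for the $p$-Laplacian with a radial Fuchsian potential. We do not know of an earlier classification for a general class of operators with both critical gradient terms and absorption.

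Some finer information is specific to explicit operators and is not recovered here. At a multiple root or at the root $0$ we do not compute $\ell$, and in Theorem \ref{rates}(b) we obtain no exact constant. For \eqref{ccm} with $\theta<-2$ these are found in \cite{CCM}. If $\varpi_\pm=0$ is not regular, Theorem \ref{global}(i) applies, but we do not list the corresponding factor. Absorption terms that vanish with the gradient, whose radial solutions are analysed in \cite{CF2}, are outside our setting.

\subsection{Strategy for proving our main results}

In our generality no explicit barriers are available. Moreover, the strong comparison principle can fail where the gradient vanishes. Three arguments replace these tools.

The first is a version of the sliding method \cite{BN} in which the sliding parameter is penalised linearly, somewhat as in the Lipschitz estimates of \cite{IL}. The penalty forces the gradient to be non-zero at every contact point. This gives Theorem \ref{sym}, and it shows that suitable blow-up limits are homogeneous (Section \ref{s-slide}).

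The second is to compare a solution with all the functions $h_s$ at once. Each comparison gives a quantity that is eventually monotone, and the value of $s$ at which the direction of monotonicity changes is the exponent (Section \ref{s-local}). We construct $h_s$ by the vanishing discount method of ergodic control \cite{LL}, which Porretta and V\'eron \cite{PV} applied to separable $p$-harmonic functions. The use of blow-up limits together with tangency follows \cite{FV,Pi,FP,ASS}.

The third is a gluing argument for Theorem \ref{global}(i). It uses the sub-solutions $\sigma^{\varpi_-}\Phi(\sigma x)$, which appear in \cite{CCM} in the construction of the two-parameter family. We show that if the glued solutions collapsed to zero, a solution of $\LL[h]=0$ would touch $U$ from above, which is impossible (Section \ref{s-prod}).

Appendix \ref{aux} states the results (E1)--(E3) that we take from the literature and proves the comparison lemmas. Appendix \ref{apriori} contains the a priori estimate. The most used fact is Lemma \ref{touch}: \emph{at a local maximum of $u/v$ one has $Q[u]\le Q[v]$.} Limits of sequences of functions are taken in $C^1_{\rm loc}$ along subsequences, by means of (E1).

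\part{Symmetry and local behaviour}

\section{A sliding lemma and the proof of Theorem \ref{sym}}\label{s-slide}

We consider two kinds of one-parameter groups $(R_s)_{s\in\R}$:
\begin{itemize}
\item rotations that preserve $\LL$, in which case we put $\eta=0$;
\item the dilations $R_sx=e^sx$, in which case $\LL$ is scale invariant and $\eta\in\R$ is arbitrary.
\end{itemize}
In this section $u_s=e^{\eta s}\,u\circ R_s$. In both cases $Q[u_s]=Q[u]\circ R_s$.

\begin{lemma}\label{slide}
Let $u$ be admissible in $\Rs$, with $Q[u]$ bounded. Assume that
\begin{equation}\label{slidehyp}
\sup_{x,s}\frac{u_s(x)}{u(x)}<\infty,\qquad\text{and}\qquad Q[u_s]\ge Q[u]\ \text{ wherever }u_s>u .
\end{equation}
Then $u_s=u$ for all $s$. In the case of rotations, if the assumptions hold only in a punctured ball centred at zero, then $u_s/u\to1$ as $|x|\to0$.
\end{lemma}

\begin{proof}
Put $\psi(x,s)=\log(u_s(x)/u(x))$. Since $\psi(R_sx,-s)=-\psi(x,s)$, it suffices to show that $\sup_{x,s}\psi\le0$, or in the local case that $\limsup_{x\to0}\sup_s\psi\le0$. Suppose this is false. Then there is a small $\eps>0$, different from $|\eta|$, such that
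\[
\Theta:=\sup_x\,\sup_s\big(\psi(x,s)-\eps|s|\big)>0 .
\]
In the local case $\sup_x$ is replaced by $\limsup_{x\to0}$.

Let $(x_n,s_n)$ realise $\Theta$ in the limit. By \eqref{slidehyp} the sequence $s_n$ is bounded, so we may assume $s_n\to s_*$. The functions $v^n(x)=u(|x_n|x)/u(x_n)$ are admissible for rescaled operators with the same structure constants. By (E1) they converge to a positive function $v\in C^1(\Rs)$. We have
\begin{equation}\label{slideineq}
v_s\le e^{\Theta+\eps|s|}\,v\quad\text{in }\Rs\quad\text{for all }s\in\R .
\end{equation}
With $K=e^{\Theta+\eps|s_*|}>1$, the closed set $E=\{x\in\Rs:\ v_{s_*}(x)=Kv(x)\}$ is non-empty. In particular $s_*\ne0$.

We claim that $E$ is open. Let $x\in E$. By \eqref{slideineq}, the function $s\mapsto\log v_s(x)-\eps|s|$ has a maximum at $s_*$. Hence $\partial_s\log v_s(x)=\pm\eps$ at $s=s_*$. If $\nabla v_{s_*}(x)$ were zero, this derivative would equal $\eta$, which is excluded. Therefore
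\[
K\nabla v(x)=\nabla v_{s_*}(x)\ne0 .
\]
Take a small ball $B$ centred at $x$ and let $K_n=\max_{\overline B}v^n_{s_*}/v^n$, so that $K_n\to K$. For large $n$ we have $v^n_{s_*}>v^n$ in $B$, and thus $Q[K_nv^n]\le Q[v^n_{s_*}]$ there. The gradients of both functions are close to $K\nabla v(x)$ in $B$. So Lemma \ref{linear}(a) applies to $K_nv^n-v^n_{s_*}\ge0$, with constants independent of $n$. This difference tends to zero at $x$. Hence $Kv=v_{s_*}$ near $x$, as claimed.

Since $\Rs$ is connected, $v_{s_*}=Kv$ everywhere. Then $v_{js_*}=K^jv$ for all $j\ge1$, which contradicts the first condition in \eqref{slidehyp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
By Lemma \ref{KO}, $Q[u]$ is bounded in $\Rs$, or near zero in the local case. By (E1), $|x||\nabla u|\le Cu$, so $u\circ R/u$ is bounded uniformly in $R\in G$. The function $u\circ R$ solves the same equation as $u$. The monotonicity of $g(x,z)/z^m$ therefore gives the second condition in \eqref{slidehyp}. Each element of the compact connected group $G$ lies on a one-parameter subgroup, so Lemma \ref{slide} applies. In the local case the convergence is uniform on $G$, because $\log(u(Rx)/u(x))$ is Lipschitz in $R$ uniformly in $x$.
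\end{proof}

\section{The characteristic function}\label{s-cell}

From here until the appendices, $\LL$ is scale invariant.

\begin{lemma}\label{hom}
Let $\Gamma(x,z)$ be continuous, homogeneous of degree zero in $x$ and increasing in $z>0$. Suppose that $Q[u]=\Gamma(x,|x|^\eta u)$ has a sub-solution $\underline u$ and a super-solution $\overline u\ge\underline u$ in $\Rs$, both homogeneous of degree $-\eta$. Then it has a solution between them that is homogeneous of degree $-\eta$.
\end{lemma}

\begin{proof}
Lemma \ref{subsuper} gives a solution $u$ with $\underline u\le u\le\overline u$. Each function $e^{\eta s}u(e^s\cdot)$ solves the same equation and lies between the same bounds. We conclude by Lemma \ref{slide}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cell}]
{\bf Step 1.} \emph{Existence.} The function $|x|^{-\eta}$ is admissible. Let $M=\max|Q[|x|^{-\eta}]|$. For $\eps>0$, the functions $e^{-M/\eps}|x|^{-\eta}$ and $e^{M/\eps}|x|^{-\eta}$ are a sub-solution and a super-solution of
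\[
Q[u]=\eps\log(|x|^\eta u).
\]
Lemma \ref{hom} gives a homogeneous solution $u_\eps$ with $|Q[u_\eps]|\le M$. By (E1), the oscillation of $\log(|x|^\eta u_\eps)$ is bounded independently of $\eps$. Hence the oscillation of $Q[u_\eps]$ is $O(\eps)$. A limit of $u_\eps/u_\eps(\e)$ as $\eps\to0$ solves \eqref{celleq} for some constant $f(\eta)$.

{\bf Step 2.} \emph{Properties of $f$.} The quotient of two positive continuous functions that are homogeneous of the same degree attains its maximum and its minimum. By Lemma \ref{touch}, the constant $f(\eta)$ is unique, and
\[
\min Q[|x|^{-\eta}]\le f(\eta)\le\max Q[|x|^{-\eta}].
\]
The structure conditions then give $c|\eta|^{m+1}-C\le f(\eta)\le C(1+|\eta|^{m+1})$. If $\eta_n\to\eta$, then any limit of $(h_{\eta_n},f(\eta_n))$ solves the cell problem for $\eta$. So $f$ is continuous.

{\bf Step 3.} \emph{Uniqueness of $h_\eta$.} Let $h$ and $\tilde h$ be two homogeneous solutions of \eqref{celleq}. Multiply one of them by a constant so that $h\le\tilde h$, with equality somewhere. If $\eta\ne0$, their common gradient at a contact point is non-zero, since $x\cdot\nabla h=-\eta h$. By Lemma \ref{linear}(a) the contact set is open, so $h=\tilde h$.

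Let $\eta=0$. In situation (b) the same argument works, since Lemma \ref{linear} then needs no lower bound on the gradients. In situation (a), Lemma \ref{slide} shows that $h$ is radial, hence constant. In situation (c) we have $f(0)=0$. Suppose that the quotient in (c) is bounded below. Then $\phi=h-\min h$ locally satisfies $\operatorname{div}\mathbf A(x,\nabla\phi)\le C|\nabla\phi|^m$ in Case $[D]$, and $\mathcal M^-\phi\le C|\nabla\phi|$ in Case $[F]$, where $\mathcal M^-$ is the minimal Pucci operator. The weak Harnack inequality \cite{Tr,SS} gives $\phi\equiv0$. If the quotient is bounded above, we use $\max h-h$ instead.
\end{proof}

If $f(\beta)>0$, small multiples of $h_\beta$ are sub-solutions of \eqref{eq} and large multiples are super-solutions. Lemma \ref{hom} then provides a solution $U$ that is homogeneous of degree $-\beta$. It is unique by Lemma \ref{comp}, because the quotient of two such solutions attains its maximum.

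We shall often use two further facts. If $u$ solves \eqref{eq}, then $cu$ is a sub-solution for $c\le1$ and a super-solution for $c\ge1$. Also, since $Q[u]>0$, Lemma \ref{touch} shows that
\begin{equation}\label{nomax}
u/h_s\ \text{ has no local maximum if }f(s)\le0 .
\end{equation}

\section{Proof of Theorem \ref{local}}\label{s-local}

Let $u$ solve \eqref{eq} near zero. By Lemma \ref{KO}, both $|x|^\beta u$ and $Q[u]$ are bounded near zero. We put $t=\log(1/|x|)$. For a continuous function $w$, we write $\underline w(t)$ and $\overline w(t)$ for its minimum and maximum on the sphere $|x|=e^{-t}$.

\smallskip
{\bf Step 1.} \emph{Either $(S)$ holds or $|x|^\beta u\to0$.}

Assume that $K=\limsup_{x\to0}u/h_\beta>0$, and let $x_n\to0$ realise $K$. A limit $v$ of $T_{|x_n|}[u]$ is a solution in $\Rs$, and $v/h_\beta$ attains its maximum $K$. By \eqref{nomax}, $f(\beta)>0$. The same argument with $U$ in place of $h_\beta$, together with Lemma \ref{comp}, gives $\limsup u/U\le1$.

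By (E1), there is $\delta\in(0,1)$ such that $u\ge\delta U$ on the spheres $|x|=|x_n|$ for large $n$. Lemma \ref{comp} extends this inequality to the annuli between them, so $\liminf u/U>0$. We now rescale along a sequence that realises this lower limit. We obtain a solution $v$ for which $U/v$ attains its maximum, equal to $1/\liminf(u/U)$. By Lemma \ref{comp} this maximum is at most one. Hence $u\sim U$.

\smallskip
{\bf Step 2.} \emph{If $|x|^\beta u\to0$, then $u$ has an exponent.}

Now $0<Q[u]\to0$. By (E1), the function $W(t)=\log u(e^{-t}\e)$ is Lipschitz for large $t$, with some constant $K$. For $|s|\le K+1$ put $w_s=\log(u/h_s)$. By (E1) there is $C_0$, independent of $s$, such that both $\underline w_s(t)$ and $\overline w_s(t)$ differ from $W(t)-st$ by at most $C_0$.

If $f(s)\le0$, then $\overline w_s$ has no local maximum, by \eqref{nomax}. If $f(s)>0$, then $Q[u]<Q[h_s]$ near zero, so $\underline w_s$ has no local minimum for large $t$. A continuous function on a half-line without local maxima, or without local minima, is eventually monotone. For each $s$, therefore, one of the inequalities
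\begin{align}
W(t_2)-W(t_1)&\ge s(t_2-t_1)-2C_0,\label{up}\\
W(t_2)-W(t_1)&\le s(t_2-t_1)+2C_0\label{down}
\end{align}
holds for all sufficiently large $t_1<t_2$. The set of $s$ for which \eqref{up} holds in this sense is an interval. It contains $[-K-1,-K]$ and no number larger than $K$. Let $\eta$ be its supremum. Then \eqref{up} holds for $s<\eta$, and \eqref{down} holds for $\eta<s\le K+1$.

Let $r_n\to0$, and let $h$ be a limit of $u(r_n\cdot)/u(r_n\e)$. Then $Q[h]=0$. We pass to the limit in \eqref{up} and \eqref{down}, and afterwards let $s\to\eta$. This gives $|\log h(e^{-t}\e)-\eta t|\le2C_0$ for all $t\in\R$. By (E1), $h\asymp|x|^{-\eta}$ in $\Rs$. Lemma \ref{slide} now shows that $h$ is homogeneous of degree $-\eta$. In particular $f(\eta)=0$.

The sequence $r_n$ was arbitrary, so $x\cdot\nabla u/u\to-\eta$. Since $|x|^\beta u$ is bounded, $\eta\le\beta$. If $\eta$ is regular, then every limit $h$ equals $h_\eta$. This means that $u\sim\ell(|x|)h_\eta$ with the slowly varying function $\ell(r)=r^\eta u(r\e)$. Regular or not, we have
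\begin{equation}\label{regvar}
T_\sigma[u]\sim\sigma^{\beta-\eta}\,u\quad\text{at zero, for each }\sigma>0 .
\end{equation}

{\bf Step 3.} \emph{Limits of quotients.}

Let $u$ and $v$ be two solutions. The limit of $u/v$ clearly exists if one of them satisfies $(S)$, or if their exponents differ. Suppose they have the same regular exponent, and put $w=\log(u/v)$. By Step 2, $\overline w-\underline w\to0$. If $w$ has no limit, then after exchanging $u$ and $v$ if necessary we have
\[
\limsup\overline w>\max\{0,\liminf\overline w\}.
\]
Then $\overline w$ has a positive local maximum, contrary to Lemma \ref{comp}. \qed

\section{Proof of Theorem \ref{rates}}\label{s-rates}

We make the argument of Step 2 above quantitative. Let $\eta\ne0$ be a simple root. Throughout this section $s$ is close to $\eta$, and the constants do not depend on $s$.

\begin{lemma}\label{gain}
There is $c>0$ with the following property. Let $L\ge1$ be an integer and let $\mu>0$. Let $u$ be admissible with $|Q[u]|\le1$ in the annulus $|t-t_0|<L$, and positive and continuous on its closure. Put $w_s=\log(u/h_s)$. Then
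\begin{align*}
Q[u]\le f(s)-\mu\quad&\Longrightarrow\quad\underline w_s(t_0)\ge\min\underline w_s(t_0\pm L)+c\mu L,\\
Q[u]\ge f(s)+\mu\quad&\Longrightarrow\quad\overline w_s(t_0)\le\max\overline w_s(t_0\pm L)-c\mu L .
\end{align*}
Moreover,
\begin{equation}\label{hs}
\big|\log(h_s/h_\eta)-(s-\eta)t\big|\le C|f(s)|\quad\text{in }\Rs .
\end{equation}
\end{lemma}

\begin{proof}
We prove the first implication; the second is symmetric. Let $L=1$. By scaling we may take $t_0=0$ and $\min\underline w_s(\pm1)=0$. Lemma \ref{touch} gives $u\ge h_s$ in the annulus. Let $|x_0|=1$. Since $\mu$ is bounded, we need only consider the case where $w_s(x_0)$ is smaller than a fixed small constant. The non-negative function $u-h_s$ is then small at $x_0$ and bounded in $C^{1,\alpha}$ nearby, so its gradient at $x_0$ is small. On the other hand $|\nabla h_s(x_0)|\ge|s|h_s(x_0)$. Hence Lemma \ref{linear}(b) applies in a ball of fixed radius about $x_0$, and it gives $w_s(x_0)\ge c\mu$.

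For general $L$, the case $L=1$ shows that $\underline w_s$ drops by at least $c\mu$ from $t_0$ to one of $t_0\pm1$. Applied at that point, it shows that the next drop is in the same direction. We repeat this $L$ times.

For \eqref{hs}, note that $h_s\to h_\eta$ in $C^1_{\rm loc}$ as $s\to\eta$, by (E1) and the uniqueness of $h_\eta$. Choose $c_s$ so that the minimum of $c_sh_s/h_\eta$ on $\{1/2\le|x|\le2\}$ is $1$. Its minimum on the unit sphere is then $2^{|s-\eta|}$. Applying Lemma \ref{linear}(c) along a finite chain of balls, we get
\[
0\le c_sh_s-h_\eta\le C(|s-\eta|+|f(s)|)\le C|f(s)|\quad\text{on }|x|=1 .
\]
Since $h_s(\e)=h_\eta(\e)$, homogeneity gives \eqref{hs}.
\end{proof}

Put $w=\log(u/h_\eta)$ and $\eps=s-\eta\ne0$. We take $\mu=|f(s)|/2$ in Lemma \ref{gain}, and fix $L$ so large that half of the gain $c\mu L$ absorbs the errors coming from \eqref{hs}. We obtain constants $\gamma\in(0,1)$ and $K>0$ with the following property. If $|\eps|$ is small and $0\le KQ[u]\le|\eps|$ for $|t-t_0|<L$, then
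\begin{equation}\label{alt}
\begin{aligned}
d_-\ge\eps+\gamma|\eps|\ \text{ or }\ d_+\le\eps-\gamma|\eps|&\qquad\text{if }f(\eta+\eps)>0,\\
d_-\le\eps-\gamma|\eps|\ \text{ or }\ d_+\ge\eps+\gamma|\eps|&\qquad\text{if }f(\eta+\eps)<0 .
\end{aligned}
\end{equation}
Here $d_-$ and $d_+$ are the mean slopes on $[t_0-L,t_0]$ and $[t_0,t_0+L]$. They are those of $\underline w$ in the first line and those of $\overline w$ in the second.

\smallskip
{\bf Step 1.} \emph{An estimate for the slopes.} Let $u$ be a solution with exponent $\eta$. Let $d_j$ be the mean slope on $[jL,(j+1)L]$, and let $z_j$ be the supremum of $Q[u]$ for $(j-1)L\le t\le(j+2)L$. Both tend to zero, so they are small for $j\ge j_0$.

If $f>0$ to the right of $\eta$, we use \eqref{alt} with $t_0=jL$ and $\eps=\max\{d_{j-1},Kz_j\}$. This gives
\begin{equation}\label{rec}
d_j\le(1-\gamma)\max\{d_{j-1},Kz_j\}.
\end{equation}
If $f<0$ to the right of $\eta$, we take $t_0=(j+1)L$ and $\eps=\max\{d_{j+1},Kz_j\}$. This gives \eqref{rec} with $d_{j+1}$ in place of $d_{j-1}$. Negative values of $\eps$ give in the same way one of these two inequalities for $-d_j$. Iterating, we find that one of $\underline w,\overline w$ has slopes $d_j\le C\tilde z_j$, and one of them has slopes $d_j\ge-C\tilde z_j$, where
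\[
\tilde z_j=\sup_{i\ge j_0}(1-\gamma)^{|i-j|}z_i .
\]
Recall also that $\overline w-\underline w\to0$, by Theorem \ref{local}.

\smallskip
{\bf Step 2.} \emph{The rate in} (a). If $\eta<\beta$, then $z_j$ decays exponentially, so $\sum\tilde z_j<\infty$. The lower bound on the slopes shows that $w$ is bounded below. The upper bound then shows that $w$ has a finite limit along the spheres $t=jL$. Since $x\cdot\nabla w\to0$, it has a finite limit at zero.

\smallskip
{\bf Step 3.} \emph{Proof of} (b). Now $Q[u]\asymp e^{\kappa w}\to0$ and $z_{j+1}/z_j\to1$. Hence $\tilde z_j\le Cz_j$. Let $w^*$ be the one of $\underline w,\overline w$ whose slopes are bounded below, and put $y_j=e^{-\kappa w^*(jL)}$. Then $y_{j+1}\le y_je^{C/y_j}\le y_j+C'$. This gives $e^{-\kappa w}\le Ct$.

Conversely, $\overline w$ tends to $-\infty$ and has no local maximum, so it is non-increasing. Lemma \ref{gain} with $s=\eta$ and $L=1$ gives $\overline w(t)\le\overline w(t-1)-ce^{\kappa\overline w(t-1)}$. Thus $e^{-\kappa\overline w}$ increases by at least $\kappa c$ on each unit interval, and $e^{-\kappa w}\ge c't$ for large $t$.

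\smallskip
{\bf Step 4.} \emph{Existence in} (a). By Step 2 and \eqref{regvar}, it is enough to find one solution with exponent $\eta$. The function $h_\eta$ is a super-solution. If $s<\beta$ and $f(s)>0$, then small multiples of $h_s$ are sub-solutions in $B_1\setminus\{0\}$.

Suppose that $f>0$ on $[s,\eta)$. For small $\delta$, Lemma \ref{subsuper} gives a solution in $B_1\setminus\{0\}$ between $\delta h_s$ and $h_\eta$. Its exponent is a root in $[s,\eta]$, so it equals $\eta$.

Suppose instead that $f>0$ on $(\eta,s]$, with $s<\beta$. Fix a large $j_0$. By Lemma \ref{subsuper} there is a solution $u_n\le h_\eta$ in the annulus $j_0L<t<nL$ that equals $h_\eta$ on the boundary. For $u_n$, inequality \eqref{rec} can be used with $z_j=Ce^{-\kappa(\beta-\eta)jL}$. Since $d_{j_0}\le0$, the values of $\eps$ remain small, and \eqref{rec} holds by induction for $j_0<j<n$. Hence $\sum_j\max\{d_j,0\}\le C$. Since $\underline w(nL)=0$, it follows that $\underline w(jL)\ge-C$ for $j_0\le j\le n$, with $C$ independent of $n$. A limit of $u_n$ is therefore comparable with $h_\eta$. \qed

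\part{Global solutions}

\section{Optimal condition for existence and the sets $\Sol_0$ and $\Sol_\infty$}\label{s-fact}

Let $u\in\Sol$. By Lemma \ref{KO}, $u/h_\beta$ is bounded in $\Rs$. If $x_n$ is a maximising sequence, then $T_{|x_n|}[u]$ converges to some $v\in\Sol$ for which $v/h_\beta$ attains its maximum. By \eqref{nomax}, $f(\beta)>0$. Conversely, $U\in\Sol$ when $f(\beta)>0$. The same rescaling with $U$ in place of $h_\beta$, together with Lemma \ref{comp}, gives $u\le U$. This proves the first assertions of Theorem \ref{global}.

From now on $f(\beta)>0$. We give the arguments that concern zero, and write $\varpi=\varpi_-$. Those that concern infinity are obtained by exchanging the two ends, as in Remark \ref{inf}.

\begin{lemma}\label{select}
If $u\in\Sol$ is not asymptotic to $U$ at zero, then $\varpi$ is finite and $u$ has exponent $\varpi$ at zero. Moreover, $u\ge c\,h_\varpi$ for $0<|x|\le1$, for some $c>0$.
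\end{lemma}

\begin{proof}
By Theorem \ref{local}, the exponent $\eta$ of $u$ is a root below $\beta$. So $\varpi$ is finite and $\eta\le\varpi$. The function $r\mapsto\max_{|x|=r}u/h_\varpi$ has no local maximum, by \eqref{nomax}. It tends to zero at infinity, since $u\le U$ and $\varpi<\beta$. Hence it is non-increasing. By (E1) this gives the lower bound, which in turn gives $\eta\ge\varpi$.
\end{proof}

If $u\in\Sol$ is asymptotic to $U$ at both ends, then $u=U$ by Lemma \ref{comp}. So $\Sol_0=\{U\}$ when $\varpi=-\infty$.

\begin{lemma}\label{Phi}
If $\varpi$ is finite, then there is $\Phi\in\Sol_0$ with $\Phi\ne U$.
\end{lemma}

\begin{proof}
Choose $C$ with $U\le Ch_\varpi$ for $|x|\ge1$, and let $\delta>0$ be small. We solve \eqref{eq} in $\{1<|x|<n\}$ with boundary values $\delta U$, between $\delta U$ and $U$. The solution lies below the super-solution $C\delta h_\varpi$. Letting $n\to\infty$, we obtain a solution $u_\delta$ in $\{|x|>1\}$ with
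\[
\delta U\le u_\delta\le\min\{U,\,C\delta h_\varpi\}.
\]
By Theorem \ref{local} at infinity, $u_\delta\sim U$ there. So there is a largest radius $r_\delta>1$ for which $\min_{|x|=r_\delta}u_\delta/U=1/2$. The upper bound gives $1/2\le C'\delta\,r_\delta^{\beta-\varpi}$, so $r_\delta\to\infty$ as $\delta\to0$.

Let $\Phi\in\Sol$ be a limit of $T_{r_\delta}[u_\delta]$. Then $\min_{|x|=1}\Phi/U=1/2$, so $\Phi\ne U$. Also $\Phi\ge U/2$ for $|x|\ge1$, so $\Phi\sim U$ at infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}\,{\rm(ii)--(iv)}]
Let $\varpi$ be finite and regular, and let $\Phi$ be given by Lemma \ref{Phi}. By Lemma \ref{select} and Theorem \ref{local}, $\Phi\sim\ell_-(|x|)h_\varpi$ at zero with $\ell_-$ slowly varying. Put
\[
\Phi_b=T_\sigma[\Phi]\in\Sol_0,\qquad\text{where }\sigma^{\beta-\varpi}=b .
\]
By \eqref{regvar}, $\Phi_b\sim b\,\Phi$ at zero. Since $(\Phi_b/U)(x)=(\Phi/U)(\sigma x)$, we have $\Phi_b\to U$ as $b\to\infty$ and $\Phi_b\to0$ as $b\to0$.

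Let $u\in\Sol_0$. By Theorem \ref{local}, $u/\Phi$ has a limit $b_0\in[0,\infty]$ at zero. Lemma \ref{comp} gives $u\le\Phi_b$ for $b\ge b_0$ and $u\ge\Phi_b$ for $b\le b_0$. Thus $b_0=0$ is impossible, $b_0=\infty$ forces $u=U$, and otherwise $u=\Phi_{b_0}$. This proves (ii), and (iii) is symmetric.

For (iv), let $R\in O(N)$ preserve the equation, and let $u\in\Sol$. By Lemma \ref{select} and Theorem \ref{local}, the quotient $u\circ R/u$ has a limit at each end. Both limits equal $1$, because $u$ and $u\circ R$ have the same maximum on each sphere centred at zero. By Lemma \ref{comp}, $u\circ R=u$.
\end{proof}

\section{Proof of Assertion (i) in Theorem \ref{global}}\label{s-prod}

By Lemma \ref{comp}, two elements of $\Sol$ that are asymptotic to each other at both ends coincide. This gives all the uniqueness statements in (i). The existence statements are the next two lemmas. We put $D_n=\{1/n<|x|<n\}$.

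\begin{lemma}
For each $u\in\Sol$ there are $\Phi\in\Sol_0$ and $\Psi\in\Sol_\infty$ with $u\sim\Phi$ at zero and $u\sim\Psi$ at infinity.
\end{lemma}

\begin{proof}
We construct $\Phi$. If $u\sim U$ at zero, we take $\Phi=U$. Otherwise let $c$ be as in Lemma \ref{select}, and choose $r>1$ so large that $c\,h_\varpi\ge U$ on $|x|=r$. The function
\[
v(x)=r^{-\varpi}u(x/r)=r^{\beta-\varpi}\,T_{1/r}[u](x)
\]
is a super-solution. It satisfies $v\sim u$ at zero by \eqref{regvar}, and $v\ge c\,h_\varpi\ge U\ge u$ on $|x|=r$. Hence $u\le v$ for $0<|x|\le r$.

For $n>r$, let $u_n$ be the solution in $D_n$, between $u$ and $U$, that equals $u$ on the inner sphere and $U$ on the outer sphere. With $\delta=\min_{|x|=1}u/U$, Lemma \ref{comp} gives
\[
u\le u_n\le v\ \text{ for }1/n\le|x|\le r,\qquad u_n\ge\delta U\ \text{ for }1\le|x|\le n .
\]
A limit $\Phi$ of $u_n$ satisfies $\Phi\sim u$ at zero. It belongs to $\Sol_0$ by Theorem \ref{local} at infinity.
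\end{proof}

\begin{lemma}
For each $(\Phi,\Psi)\in\Sol_0\times\Sol_\infty$ there is $u\in\Sol$ with $u\sim\Phi$ at zero and $u\sim\Psi$ at infinity.
\end{lemma}

\begin{proof}
If one of $\Phi,\Psi$ equals $U$, we take $u$ to be the other. So assume that both differ from $U$. By Lemma \ref{select}, $\Phi$ has exponent $\varpi_-$ at zero and $\Psi$ has exponent $\varpi_+$ at infinity.

\smallskip
{\bf Step 1.} \emph{Two families of sub-solutions.} For $0<\delta\le1$ put
\[
\Phi^\delta=\delta\,T_{\sigma_-}[\Phi],\qquad\Psi^\delta=\delta\,T_{\sigma_+}[\Psi],\qquad\text{where }\ \sigma_\pm^{\,\beta-\varpi_\pm}=1/\delta .
\]
Both are sub-solutions and lie below $\delta U$. By \eqref{regvar}, $\Phi^\delta\sim\Phi$ at zero, while $\Phi^\delta/\Phi\to\delta$ at infinity. Hence $\Phi^\delta\le\Phi$. Likewise $\Psi^\delta\sim\Psi$ at infinity and $\Psi^\delta\le\Psi$. As $\delta\to0$ we have $\sigma_-\to\infty$ and $\sigma_+\to0$. Therefore
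\begin{equation}\label{toU}
\Phi^\delta/\delta\to U\quad\text{and}\quad\Psi^\delta/\delta\to U\quad\text{locally uniformly in }\Rs .
\end{equation}

{\bf Step 2.} \emph{Approximate solutions.} For large $n$ we have $\Phi\le\Psi$ on $|x|=1/n$ and $\Psi\le\Phi$ on $|x|=n$. Let $u_n$ be the solution in $D_n$ with boundary values $\min\{\Phi,\Psi\}$. It exists by Lemma \ref{subsuper}, applied with a small multiple of $U$ and with $U$. By Lemma \ref{comp}, $u_n\le\min\{\Phi,\Psi\}$. Put
\[
\delta_n=\min_{|x|=1}u_n/U\in(0,1].
\]
On the unit sphere $u_n$ lies above both $\Phi^{\delta_n}$ and $\Psi^{\delta_n}$. Comparing separately on the two halves of $D_n$, we get
\begin{equation}\label{halves}
u_n\ge\Phi^{\delta_n}\ \text{ for }1/n\le|x|\le1,\qquad u_n\ge\Psi^{\delta_n}\ \text{ for }1\le|x|\le n .
\end{equation}

{\bf Step 3.} \emph{The sequence $\delta_n$ does not tend to zero.} Suppose that it does. The functions $Q[u_n]$ are uniformly bounded, since $u_n\le U$. By (E1), $u_n/\delta_n$ converges to an admissible function $h$ in $\Rs$. Then $u_n\to0$ locally uniformly, so $Q[h]=0$. By \eqref{toU} and \eqref{halves}, $h\ge U$ in all of $\Rs$. By the definition of $\delta_n$, equality holds at a point of the unit sphere. At that point Lemma \ref{touch} gives $0<Q[U]\le Q[h]=0$, a contradiction.

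\smallskip
Thus, along a subsequence, $\delta_n\to\delta>0$ and $u_n\to u\in\Sol$. We have $\Phi^\delta\le u\le\Phi$ for $|x|\le1$ and $\Psi^\delta\le u\le\Psi$ for $|x|\ge1$. So $u$ has the required behaviour at both ends.
\end{proof}

The proof of Theorem \ref{global} is complete.

\section{Proof of Theorem \ref{example}}\label{s-ex}

Put $G(y)=y^2+|y|^{1/2}$ and $P=2\pi/k$. A positive function $h(\vartheta)$ is annihilated by the left-hand side of \eqref{exeq} if $y=(\log h)'$ solves
\begin{equation}\label{ric}
y'=-G(y)-V(\vartheta).
\end{equation}

{\bf Step 1.} \emph{Choice of $V$.} Fix a small $d>0$. We choose $y_0\in C^1([0,P/2])$, negative on $(d,P/2)$, such that:
\begin{itemize}
\item $y_0=0$ on $[0,d]$, and $y_0'=-G(y_0)$ on $[0,2d]$;
\item $y_0(P/2)=0$, and $y_0'=1-G(y_0)$ on $[P/2-d,P/2]$.
\end{itemize}
The first requirement can be met because $1/G$ is integrable at zero. We extend $y_0$ to be odd about $P/2$ and $P$-periodic, and set $V=-y_0'-G(y_0)$. Then $V$ is continuous. It vanishes on $[0,2d]\cup[P-2d,P]$, and it equals $-1$ near $P/2$.

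\smallskip
{\bf Step 2.} \emph{Many solutions of degree zero.} For small $|s|$, let $y_s$ be the solution of \eqref{ric} that vanishes on $[0,d+s]$ and is negative immediately afterwards. Near the graph of $y_0$ over $[2d,P-2d]$, the initial value problem for \eqref{ric} has unique solutions. Indeed, $G$ is Lipschitz away from zero, and near $(P/2,0)$ the equation is autonomous with a non-vanishing right-hand side. So on this interval $y_s$ depends continuously on $s$ and increases with $s$. It is positive at $P-2d$ and reaches zero near $P-d$. From there we continue it by zero up to $P$.

The function $I(s)=\int_0^Py_s$ is continuous and strictly increasing, and $I(0)=0$. Given $(b_1,\dots,b_k)$ close to $(1,\dots,1)$, put $b_0=b_k$ and choose $s_j$ with $I(s_j)=\log(b_j/b_{j-1})$. We concatenate $y_{s_1},\dots,y_{s_k}$ and integrate. The result is a positive $2\pi$-periodic function $h\in C^2$ with $Q[h]=0$ and $h(jP)=b_j$.

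\smallskip
{\bf Step 3.} \emph{Solutions of \eqref{exeq}.} The function $h$ is a super-solution. Let $v(r)=1/(1+r\max h)$, where $r=|x|$. Since $r|\nabla(hv)|/(hv)\ge|h'|/h$, we have
\[
Q[hv]\ge Q[h]+r^2v''/v=2(\max h)^2r^2v^2\ge r^2(hv)^2 .
\]
So $hv$ is a sub-solution. Lemma \ref{subsuper} gives a solution $u$ in $\R^2\setminus\{0\}$ with $hv\le u\le h$. It satisfies $u\sim h$ at zero. \qed

\appendix

\section{Auxiliary results}\label{aux}

In the appendices $\LL$ need not be scale invariant. If $u$ is admissible for $\LL$, then $u(\sigma\cdot)$ is admissible for a rescaled operator that satisfies the same hypotheses with the same constants. In Case $[F]$ we subtract $\Lambda z/|x|^2$ from $F$ and add $\Lambda$ to $H$. We may thus assume that $F$ is non-increasing in $z$.

\subsection{Results from the literature}

\begin{itemize}
\item[(E1)] \emph{Harnack inequality and interior estimates.} Let $u$ be admissible with $|Q[u]|\le M$ in $\{r/2<|x|<2r\}$, and let $|x_0|=r$. On $\{3/4\le|x|\le3/2\}$, the function $u(r\cdot)/u(x_0)$ is bounded below by a positive constant and is bounded in $C^{1,\alpha}$. The bounds and $\alpha\in(0,1)$ depend only on $N,m,\Lambda,M$. Consequently, a sequence with $Q[u_n]$ locally uniformly bounded, normalised at one point, has a subsequence that converges in $C^1_{\rm loc}$ to a positive function $u$. If the operator is fixed and $Q[u_n]\to\mu$ locally uniformly, then $Q[u]=\mu$. See \cite{Se,Tr,To} for Case $[D]$ and \cite{SS,Sw} for Case $[F]$. In the latter case the term $H$ is absorbed in the $C^{1,\alpha}$ estimate by interpolation.

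\item[(E2)] \emph{The Dirichlet problem for $\A$.} Let $D\Subset\Rs$ be an annulus, $\mu\in C(\overline D)$ and $\varphi\in C^{1,\alpha}(\partial D)$. The problem $\A[u]=\mu$ in $D$, $u=\varphi$ on $\partial D$ has a unique solution. For some $\alpha'>0$ it satisfies
\[
\|u\|_{C^{1,\alpha'}(\overline D)}\le C\big(\|\varphi\|_{C^{1,\alpha}}+\|\mu\|_\infty^{1/m}\big).
\]
In Case $[D]$ this follows from the theory of monotone operators and \cite{Li}. For Case $[F]$ see \cite{CKLS,Wi}. The form of the bound comes from the homogeneity of $\A$.

\item[(E3)] \emph{Differences of viscosity solutions} \cite[Lemma 3.2]{Ar}. In Case $[F]$, let $\A[u]$ and $\A[v]$ be continuous, and put $\phi=u-v$. Then, locally and in the viscosity sense,
\[
\mathcal M^+\phi+C\big(|\nabla\phi|+\max\{-\phi,0\}\big)\ge\A[u]-\A[v].
\]
Here $\mathcal M^\pm$ are the Pucci operators with ellipticity constants $\Lambda^{-1}$ and $\Lambda$.
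\end{itemize}

\subsection{Comparison principles}

\begin{lemma}[Touching]\label{touch}
{\rm(a)} Let $u,v\in C^1$, with $\A[u]$ and $\A[v]$ continuous. If $u-v$ has a non-negative local maximum at $x_0$, then $\A[u](x_0)\le\A[v](x_0)$.

{\rm(b)} If $u,v$ are admissible and $u/v$ has a local maximum at $x_0$, then $Q[u](x_0)\le Q[v](x_0)$.
\end{lemma}

\begin{proof}
In (b) we multiply $v$ by a constant so that $u(x_0)=v(x_0)$. The gradients then agree at $x_0$, and so do the terms containing $H$. Thus (b) follows from (a).

In Case $[F]$, (a) follows from (E3) with a constant test function. In Case $[D]$ we may add a constant to $v$. So assume that $\phi=u-v\le0$ in $B_{2r}(x_0)$ and $\phi(x_0)=0$. Put $\mathbf V=\mathbf A(x,\nabla u)-\mathbf A(x,\nabla v)$, and note that $\mathbf V\cdot\nabla\phi\ge0$. If (a) fails, we may assume that $\operatorname{div}\mathbf V\ge c>0$ in $B_{2r}(x_0)$.

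By \cite{To}, $\phi\in C^{1,\alpha}$. Since $\phi\le0$, this gives $|\nabla\phi|\le C\eps^{\alpha/(1+\alpha)}$ on $B_r(x_0)\cap\{\phi>-\eps\}$ for small $\eps>0$. The field $\mathbf A$ is locally H\"older continuous in $\xi$, so $|\mathbf V|\le C\eps^\nu$ on this set for some $\nu>0$.

Let $\zeta$ be a cut-off function in $B_r(x_0)$ that equals $1$ near $x_0$. Let $\psi=\max\{\phi+\eps,0\}$, and fix an integer $k>\max\{1,N/\nu\}$. Testing with $\zeta^k\psi$ and using H\"older's inequality, we get
\[
c\int\zeta^k\psi\le C\eps^\nu\int\zeta^{k-1}\psi\le C\eps^\nu\Big(\int\zeta^k\psi\Big)^{1-1/k}\Big(\int_{B_r(x_0)}\psi\Big)^{1/k}.
\]
Hence $\int\zeta^k\psi\le C\eps^{1+k\nu}$. But $\psi\ge\eps/2$ on a ball of radius $c'\eps$ about $x_0$, so $\int\zeta^k\psi\ge c''\eps^{1+N}$. This is a contradiction for small $\eps$.
\end{proof}

\begin{lemma}[Comparison]\label{comp}
Let $u$ be a sub-solution and $v$ a super-solution of \eqref{eq} in an open set $D\subset\Rs$. Then $u/v$ has no local maximum with value greater than $1$. Hence $u\le v$ in $D$ if $\limsup u/v\le1$ at each point of $\partial D$, and also at infinity when $D$ is unbounded.
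\end{lemma}

\begin{proof}
At a local maximum, Lemma \ref{touch} gives $a(|x|^\beta u)^\kappa\le Q[u]\le Q[v]\le a(|x|^\beta v)^\kappa$.
\end{proof}

\begin{lemma}[Sub- and super-solutions]\label{subsuper}
Let $\Gamma(x,z)$ be continuous for $x\ne0$ and $z>0$. Let $\underline u\le\overline u$ be admissible near the closure of an annulus $D\Subset\Rs$, with $Q[\underline u]\ge\Gamma(x,\underline u)$ and $Q[\overline u]\le\Gamma(x,\overline u)$. Let $\varphi\in C^{1,\alpha}(\partial D)$ lie between $\underline u$ and $\overline u$. Then $Q[u]=\Gamma(x,u)$ has a solution in $D$ with $u=\varphi$ on $\partial D$ and $\underline u\le u\le\overline u$.

If $\underline u$ and $\overline u$ are given in $\Rs$ or in a punctured ball centred at zero, there is a solution between them in that set.
\end{lemma}

\begin{proof}
We write the equation as $\A[u]=B(x,u,\nabla u)$. Let $\pi u$ be the truncation of $u$ between $\underline u$ and $\overline u$. Let $\Pi_k$ be the projection of $\R^N$ onto the closed ball of radius $k$, where $k$ exceeds $|\nabla\underline u|$ and $|\nabla\overline u|$ on $\overline D$. The problem
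\[
\A[u]=B(x,\pi u,\Pi_k\nabla u)+\arctan(u-\pi u)\ \text{ in }D,\qquad u=\varphi\ \text{ on }\partial D
\]
has a bounded continuous right-hand side. It has a solution by (E2) and Schauder's fixed point theorem in $C^1(\overline D)$.

At a positive maximum of $u-\overline u$ we would have $\A[u]>B(x,\overline u,\nabla\overline u)\ge\A[\overline u]$, contrary to Lemma \ref{touch}(a). So $u\le\overline u$, and similarly $u\ge\underline u$. It follows that $|\A[u]|\le C(1+|\nabla u|^m)$, and (E2) gives $\|u\|_{C^{1,\alpha'}}\le C(1+\|\nabla u\|_\infty)$ with $C$ independent of $k$. By interpolation, $\nabla u$ is bounded independently of $k$. For large $k$ the truncations are therefore inactive. The last assertion follows from (E1) by exhaustion with annuli.
\end{proof}

\begin{lemma}[Estimates away from critical points]\label{linear}
Let $B\subset\Rs$ be a ball at positive distance from zero, and let $B'$ be the concentric ball of half the radius. Let $u,v$ be admissible in $B$, with $1/M\le u\le v\le M$ and $|Q[u]|,|Q[v]|\le M$. Assume that $1/M\le|\xi|\le M$ for every $x\in B$ and every $\xi$ on the segment from $\nabla u(x)$ to $\nabla v(x)$. Put $\phi=v-u$. There are $C,p_0>0$, depending only on $B$, $M$ and the structure constants, such that:
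\begin{itemize}
\item[(a)] if $Q[v]\le Q[u]$ in $B$, then $\|\phi\|_{L^{p_0}(B')}\le C\inf_{B'}\phi$;
\item[(b)] if $Q[v]\le Q[u]-\mu$ in $B$ for some $\mu>0$, then $\mu\le C\inf_{B'}\phi$;
\item[(c)] $\sup_{B'}\phi\le C\big(\inf_{B'}\phi+\sup_B|Q[v]-Q[u]|\big)$.
\end{itemize}
The lower bound on $|\xi|$ is not needed if $m=1$ and $H$ is Lipschitz in $\xi$ near zero.
\end{lemma}

\begin{proof}
Under these assumptions, the terms containing $H$ in $\LL[u]$ and $\LL[v]$ differ by at most $C(|\nabla\phi|+\phi)$. Hence
\[
\mathcal M^-\phi-C(|\nabla\phi|+\phi)\le|x|^{-m-1}u^m\big(Q[v]-Q[u]\big)\le\mathcal M^+\phi+C(|\nabla\phi|+\phi).
\]
In Case $[F]$ this follows from (E3). In Case $[D]$ both $\mathcal M^\pm\phi$ stand for $\operatorname{div}(\mathbf a\nabla\phi)$, where the uniformly elliptic matrix $\mathbf a(x)$ is the average of $D_\xi\mathbf A$ over the segment. Assertions (a) and (c) are now the weak and the full Harnack inequality, see \cite[Section 2]{SS} for both cases. In Case $[D]$ one can take $p_0=1$.

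For (b) in Case $[D]$, we test with $\zeta^2/(\phi+\delta)$, where $\zeta$ is a cut-off function in $B'$ and $\delta>0$. After absorbing the gradient terms we get $\mu\int\zeta^2/(\phi+\delta)\le C$. The Cauchy--Schwarz inequality gives $\mu\le C\int_{B'}\phi$ as $\delta\to0$, and we conclude by (a). In Case $[F]$, let $\zeta$ be a cut-off function in $B$ that equals $1$ on $B'$. If $c$ is small, the first differential inequality shows that $\phi-c\mu\zeta$ has no negative minimum.
\end{proof}

\section{A priori estimates}\label{apriori}

The following is the Keller--Osserman estimate, proved with the usual barrier. For \eqref{eq} it states that $|x|^\beta u\le C$.

\begin{lemma}\label{KO}
Let $g$ be positive and continuous and satisfy \eqref{gcond}. If $u$ solves $\LL[u]=g(x,u)$ near the closed ball $\{|x-x_0|\le|x_0|/2\}$, then $0<Q[u](x_0)\le C$. The constant $C$ is independent of $u$ and $x_0$.
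\end{lemma}

\begin{proof}
By scaling we may assume that $|x_0|=1$. Fix $k>2$ with $(k-1)m>1$. In $B_{1/2}(x_0)$ put
\[
\zeta=1-(2|x-x_0|)^k,\qquad Z=\zeta^{-(m+1)/(q-m)} .
\]
Then
\[
|\nabla Z|^{m-1}|D^2Z|\le CZ^m\zeta^{-m-1}|x-x_0|^{(k-1)m-1}.
\]
Hence $Z$ is admissible, also at $x_0$, and $Q[Z]\le C\zeta^{-m-1}=CZ^{q-m}$. The quotient $u/Z$ attains its maximum at an interior point $x_1$. There $s:=u(x_1)/u(x_0)\ge Z(x_1)\ge1$. By \eqref{gcond} and Lemma \ref{touch},
\[
c'\,s^{q-m}Q[u](x_0)\le Q[u](x_1)\le Q[Z](x_1)\le Cs^{q-m}. \qedhere
\]
\end{proof}

\end{document}
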